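\documentclass[12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{slemma}[subsubsection]{Lemma}
\newtheorem{scorollary}[subsubsection]{Corollary}
\theoremstyle{definition}
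\newtheorem{setup}[subsection]{Set-up}
\newtheorem{example}[subsection]{Example}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title[Rationally connected Calabi--Yau varieties]{On rationally connected Calabi--Yau varieties\\ with no model of Fano type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge 3$ we construct a rationally connected klt Calabi--Yau variety that is not birational to a variety of Fano type. In fact, no multiple of the anticanonical divisor moves on any of its normal projective models.
\end{abstract}

\maketitle

\section{Introduction}
We work over $\CC$. A normal projective variety $X$ is of \emph{Fano type} if there is an effective $\QQ$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. It is a \emph{klt Calabi--Yau variety} if it has klt singularities and $K_X\equiv 0$. Varieties of Fano type are rationally connected \cite{Zhang}. Cascini and Gongyo \cite[Question~5.2]{CG} asked whether every rationally connected variety is birational to one of them. This is true in dimension $\le 2$ and false in general.

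\begin{theorem}[\cite{Krylov}, \cite{Kollar}]
\label{thm:old}
\begin{enumerate}
\item In every dimension $n\ge3$ there is a Fano fibration over $\PP^1$ that is not birational to a variety of Fano type.
\item A general divisor of bidegree $(d,2)$ in $\PP^2\times\PP^2$, $d\ge 7$, has no normal projective model with pseudo-effective anticanonical class.
\end{enumerate}
\end{theorem}

Koll\'ar \cite{Kollar} points out that Krylov's examples, like his own, are not birational to any Calabi--Yau pair. So Theorem~\ref{thm:old} leaves the question open for the rationally connected varieties that are closest to Fano varieties, namely the Calabi--Yau ones. These varieties share the boundedness properties of Fano varieties \cite{CDHJS}, \cite{HJ}. In dimension three, birational boundedness is proved in \cite[\S3]{CDHJS} by passing to a Mori fiber space, and the case where this model is not of Fano type needs a separate argument. We show that this case cannot be avoided by choosing another model, and that the question of Cascini and Gongyo has a negative answer for Calabi--Yau varieties of every dimension $n\ge3$.

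\begin{example}
\label{ex:V}
Let $n\ge 3$ and $k:=n-1$. Take two forms $g_0,g_1$ of degree $k$ in $\xi=(\xi_1,\dots,\xi_k)$ and a sextic form
\[
f(t_0,t_1,x,y)=f_0+f_2+f_4+f_6,
\]
where $f_i$ has degree $6-i$ in $t_0,t_1$ and degree $i$ in $x,y$. Put
\[
\tilde V:=\{w^2=f(g_0(\xi),g_1(\xi),x,y)\}\subset\PP(1^k,k,k,3k),
\qquad V:=\tilde V/\iota,
\]
where $\iota(\xi,x,y,w)=(\xi,-x,-y,-w)$. Then $\dim V=n$, and $\xi$ defines a rational map $V\dashrightarrow\PP^{n-2}$. For $n=3$ the variety $\tilde V$ is a hypersurface of degree $12$ in $\PP(1,1,2,2,6)$.
\end{example}

We prove the following.

\begin{theorem}
\label{thm:main}
Let $V$ be as in Example~\ref{ex:V}, with $f$, $g_0$, $g_1$ general.
\begin{enumerate}
\item\label{main:CY}
The variety $V$ is rationally connected, it has klt singularities, and $2K_V\sim0$.
\item\label{main:MFS}
Let $\pi\colon X\to T$ be a Mori fiber space. Any birational map $V\dashrightarrow X$ induces a birational map $\PP^{n-2}\dashrightarrow T$, and then the generic fiber of $\pi$ is a del Pezzo surface of degree~$1$.
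\item\label{main:anti}
For any normal projective variety $W$ birational to $V$ and any $m>0$ we have
\[
h^0(W,-mK_W)\le
\begin{cases}
1&\text{if $m$ is even,}\\
0&\text{if $m$ is odd.}
\end{cases}
\]
In particular, $V$ is not birational to a variety of Fano type.
\end{enumerate}
\end{theorem}

The proof also shows that the birational class of $V$ carries only one Calabi--Yau structure.

\begin{corollary}
\label{cor:main}
Let $W$ be a normal projective variety and let $\Delta$ be an effective $\QQ$-divisor with $K_W+\Delta\sim_\QQ0$. Then any birational map $(W,\Delta)\dashrightarrow(V,0)$ is crepant.
\end{corollary}

Assertion~\ref{main:MFS} is a rigidity statement of the kind proved for threefolds in \cite{Pukh98} and \cite{Okada}. Rigidity does not imply~\ref{main:anti}, because a fiberwise map can change the anticanonical ring. As in \cite{Park}, \cite{Krylov} and \cite{Pukh15}, we control fiberwise maps by inversion of adjunction. On a del Pezzo surface of degree~$1$ this method breaks down at the cusps of anticanonical curves. Krylov treats the cusps by choosing a special equation for which they are all singular points of the fibers. Our fibration has cusps in smooth fibers, and it also has non-Gorenstein fibers. At these points we rescale the equation according to the given valuation. The resulting estimate (Proposition~\ref{prop:defect}) holds for all divisors, mobile or not, and after any base change. This is why one family of surfaces serves in all dimensions.

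Section~\ref{sect:pre} fixes the notation. Section~\ref{sect:dP} contains estimates for divisors on sextic surfaces in $\PP(1,1,2,3)$. In Section~\ref{sect:V} we describe the variety $V$ and prove~\ref{main:CY}. The main estimate is obtained in Section~\ref{sect:vert}. In Section~\ref{sect:models} we deduce from it~\ref{main:MFS}, \ref{main:anti} and Corollary~\ref{cor:main}.

\section{Preliminaries}
\label{sect:pre}

\subsection{Notation}
\begin{itemize}
\item For singularities of pairs we follow \cite{KM}.
\item A Mori fiber space is projective, $\QQ$-factorial and terminal.
\item An \emph{$m$-canonical form} is a nonzero rational section of the $m$-th power of the canonical sheaf. It depends only on the function field.
\item A \emph{divisorial valuation} of a finitely generated field $L/\CC$ is a valuation $v=c\cdot\ord_E$, where $c\in\QQ_{>0}$ and $E$ is a prime divisor on a normal model of $L$. Its restriction to a subfield containing $\CC$ is trivial or divisorial. Its extensions to finite extensions of $L$ are divisorial.
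\end{itemize}

\subsection{Weights of forms}
For $v=c\cdot \ord_E$ and a $1$-canonical form $\Omega$ of $L$ put
\[
A_v(\Omega):=c\,(1+\ord_E\Omega),
\]
cf.\ \cite{MN}. Then $A_v(g\Omega)=v(g)+A_v(\Omega)$. By the Hurwitz formula, $A_v(\Omega)$ does not change if we pass to a finite extension of $L$ and extend $v$.

Let $K\subset L$ be a subfield on which $v$ is nontrivial, and let $\theta$ be a nonzero relative differential form of top degree for $L/K$. Put
\[
A_v(\theta):=A_v(\eta\wedge\theta)-A_{v|_K}(\eta),
\]
where $\eta$ is a $1$-canonical form of $K$. This number does not depend on $\eta$. It is invariant under finite extensions of $K$ and $L$, and it is additive in towers of fields.

\begin{slemma}
\label{lemma:adj}
Let $R\subset K$ be the valuation ring of $v|_K$. Let $\SSS$ be an integral scheme, flat and of finite type over $R$, with function field $L$, on which $v$ has a center $p$. Let $F$ be the geometric special fiber. Assume that $F$ is normal and Gorenstein over $p$, and that $\theta$ generates $\omega_{\SSS/R}$ at $p$. Let $g_i\in\OOO_{\SSS,p}$ and $c_i\in \QQ_{\ge0}$ be such that $(F,\sum c_i\dv g_i|_F)$ is defined and lc over $p$. Then
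\[
\textstyle\sum c_i\,v(g_i)\le A_v(\theta).
\]
\end{slemma}

\begin{proof}
The ring $R$ is the local ring of a prime divisor $\{\tau=0\}$ on a smooth variety. Take for $\eta$ a local generator of the canonical sheaf of this variety. Then $A_{v|_K}(\eta)=v(\tau)$, so $A_v(\theta)$ is the log discrepancy of $v$ with respect to $(\SSS,\dv\tau)$. By inversion of adjunction \cite{Kawakita}, the pair $(\SSS,\dv\tau+\sum c_i\dv g_i)$ is lc at $p$.
\end{proof}

Taking $\SSS=\AAA^1_R$ we obtain the following.

\begin{scorollary}
\label{cor:line}
Let $L=K(u)$ and $v(u)\ge0$. If $N\in R[u]$ has degree $\le m$ and nonzero reduction, then $v(N)\le mA_v(du)$.
\end{scorollary}

\section{Sextic surfaces in $\PP(1,1,2,3)$}
\label{sect:dP}

Consider a geometrically integral surface in $\PP(1,1,2,3)$ over a field of characteristic $0$, given by
\begin{equation}
\label{eq:h}
w^2=h(x,y,z)=h_0z^3+h_2z^2+h_4z+h_6,
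\end{equation}
where $h_i$ is a binary form of degree $i$ in $x,y$. A section of $\OOO(m)$ is uniquely represented by a weighted homogeneous polynomial $P(x,y,z,w)$ of degree $m$ that has degree $\le1$ in $w$. We call such polynomials \emph{reduced}. In the chart $x=1$ we write $s$ for $y$.

By \emph{the pencil} we mean the pencil of curves spanned by $x$ and $y$. It has one base point. If $h_0\ne0$, then all its members are integral cubic curves that are smooth at the base point. If $h_0=0$, then the base point is $(0:0:1:0)$, and we call it the \emph{vertex}. Away from the vertex the sheaf $\OOO(1)$ is invertible. Put
\[
\omega:=\frac{x\,dy\wedge dz-y\,dx\wedge dz+2z\,dx\wedge dy}{w}.
\]
If $\ell$ is a local generator of $\OOO(1)$, then $\omega/\ell$ generates the dualizing sheaf. In the chart $x=1$ we have $\omega/x=ds\wedge dz/w$.

For Du Val surfaces the next lemma is well known, cf.\ \cite{Cheltsov}.

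\begin{lemma}
\label{lemma:surf}
Let $F$ be a surface \eqref{eq:h} over an algebraically closed field. Let $P\neq0$ be reduced of degree $m>0$, and put $D:=\frac1m\{P=0\}$. Let $C$ be a member of the pencil, and let $p\in C$ be a point other than the vertex. Then $(F,D)$ is lc at $p$ in each of the following cases.
\begin{enumerate}
\item\label{surf:smooth} The curve $C$ is integral and smooth at $p$. In this case $\mult_pD\le1$.
\item\label{surf:node} The curve $C$ is integral with a node at $p$, and $p\in F$ is smooth or of type $\mathrm A_1$.
\item\label{surf:red} We have $h_0=0$, the surface $F$ is quasi-smooth, and $C=C_1+C_2$. Here $C_1$, $C_2$ are curves of degree $1/2$ that, away from the vertex, are smooth and meet transversally at one point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be the equation of $C$. Write $P=\ell^jP_1$ with $P_1|_C\ne0$. The assertions hold for $D=C$, and they are preserved by convex combinations. So we may assume that $P|_C\ne0$.

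In cases \ref{surf:smooth} and \ref{surf:node} we have $(D\cdot C)_p\le D\cdot C=1$. If $F$ is smooth at $p$, this gives $\mult_pD\le1$. Otherwise let $\tilde F\to F$ be the blowup of $p$, with $(-2)$-curve $e$, and let $\mu:=\ord_eD$. Since $C$ is Cartier at $p$, its proper transform satisfies $\tilde C\cdot e\ge2$. Hence $\tilde D\cdot e=2\mu\le(D\cdot C)_p\le1$. So $(\tilde F,e+\tilde D)$ is lc along $e$, and $(F,D)$ is lc at $p$.

In case \ref{surf:red} we may assume that $D=aC_1+D'$, where $D'$ contains neither $C_1$ nor $C_2$. If $p\in C_2$, then $\mult_pD\le D\cdot C_2=1/2$. Further, $aC_1\cdot C_2\le D\cdot C_2=1/2$. Hence $a\le1/2$ and
\[
D'\cdot C_1=\tfrac12-a\left(\tfrac12-C_1\cdot C_2\right)\le1.
\]
So if $p\in C_1$, then $(F,C_1+D')$ is lc at $p$ by inversion of adjunction.
\end{proof}

\subsection{The defect}
\label{sub:defect}
Let $S$ be a surface \eqref{eq:h} over a finitely generated field $K/\CC$. Let $v$ be a divisorial valuation of $K(S)$ that is nontrivial on $K$. Assume that the coefficients of $h$ lie in the valuation ring $R$ of $v|_K$. Then \eqref{eq:h} defines a model $\SSS$ of $S$ over $R$. Its geometric special fiber $F$ will always be integral.

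For a reduced polynomial $P\ne0$ of degree $m>0$ over $K$, let $c_v(P)$ be the least valuation of its coefficients. Define the \emph{defect}
\begin{equation}
\label{eq:delta}
\delta_v(P):=\tfrac1m\bigl(v(P/x^m)-c_v(P)\bigr)-A_v(\omega/x).
\end{equation}
Here $x$ can be replaced by any nonzero rational section of $\OOO(1)$. The defect does not change if we multiply $P$ by an element of $K^*$ or pass to a finite extension of $K$. It is also unchanged by graded substitutions in $x,y,z$ and rescalings of $w$ that are invertible over $R$.

Lemmas \ref{lemma:adj} and \ref{lemma:surf} give the following.

\begin{scorollary}
\label{cor:good}
Suppose that the closure of the center of $v$ on $\SSS$ contains a point of $F$ as in Lemma~\ref{lemma:surf}. Then $\delta_v(P)\le0$.
\end{scorollary}

\begin{slemma}
\label{lemma:scale}
Let $\lambda\in K$ with $v(\lambda)=\epsilon\ge0$, and let $r\ge1$ be an integer. Put
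\begin{equation}
\label{eq:scale}
y=\lambda^ry',\qquad z=\lambda^2z',\qquad w=\lambda^3w'.
\end{equation}
Assume that $h':=\lambda^{-6}h$, as a polynomial in $x,y',z'$, has coefficients in $R$. Let $\delta'_v$ be the defect for the equation $w'^2=h'$. Then $\delta_v(P)\le\delta_v'(P)+\epsilon$.
\end{slemma}

\begin{proof}
Each coefficient of $P$ is multiplied by a power $\lambda^j$ with $j\le rm$. So $c_v(P)$ increases by at most $rm\epsilon$. On the other hand, $\omega=\lambda^{r-1}\omega'$.
\end{proof}

The last estimate will be used at non-normal points of $F$.

\begin{slemma}
\label{lemma:jac}
Assume that $h_0=1$ and that $v(s)\ge 0$, $v(z)\ge0$ in the chart $x=1$. Then
\[
\delta_v(P)\le\min\{v(w),\,v(\partial h/\partial z)\}.
\]
\end{slemma}

\begin{proof}
We may assume that $c_v(P)=0$. Let $R_1$ be the valuation ring of $v|_{K(s)}$, and put $\Lambda:=R_1[z,w]/(w^2-h)$. The valuation $v$ is nonnegative on $\Lambda$. The reduction of $\Lambda$ is a domain, because $h$ is a monic cubic in $z$.

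Regard $P$ as a polynomial in $z,w$ with coefficients in $R[s]$, and let $g$ be a coefficient of least valuation. All the coefficients have degree $\le m$ in $s$, and one of them has nonzero reduction. So $v(g)\le mA_v(ds)$ by Corollary~\ref{cor:line}.

The element $P_1:=P/g\in\Lambda$ has nonzero reduction. Let $u=z$ or $u=w$. Then $\Lambda$ is a finite free $R_1[u]$-module. The norm $N\in R_1[u]$ of $P_1$ is divisible by $P_1$ in $\Lambda$, and it has nonzero reduction. Its degree is the order of the pole of $P_1$ at the infinite point of the cubic curve, so $\deg N\le m$. Corollary~\ref{cor:line}, applied over $K(s)$, gives $v(P_1)\le v(N)\le mA_v(du)$. Adding the two inequalities we get $v(P)\le mA_v(ds\wedge du)$. It remains to note that
\[
ds\wedge dz=w\cdot\frac{\omega}{x},\qquad ds\wedge dw=\frac12\,\frac{\partial h}{\partial z}\cdot\frac{\omega}{x}.\qedhere
\]
\end{proof}

\section{A family of rationally connected Calabi--Yau varieties}
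\label{sect:V}

Let $f$ be as in Example~\ref{ex:V} and put $t:=t_1/t_0$. Consider the surfaces
\begin{equation}
\label{eq:St}
S_t:\quad w^2=h=f_0z^3+f_2z^2+f_4z+f_6,\qquad f_i=f_i(1,t,x,y).
\end{equation}
The substitution $t=1/t^*$, $z=(t^*)^2z^*$ gives the same equation with $t_0$ and $t_1$ interchanged. So the family is defined for all $t\in\PP^1$. By a \emph{cusp} we mean a cusp of a member of the pencil on a surface $S_t$ with $f_0\ne0$. In the next lemma, letter subscripts denote partial derivatives in any of the four charts $t_i=x=1$, $t_i=y=1$.

\begin{lemma}
\label{lemma:gen}
For general $f$ the following hold.
\begin{enumerate}
\item\label{gen:U} The threefold $U:=\{w^2=f\}\subset\PP(1^4,3)$ is smooth, and $f_6$ has simple roots.
\item\label{gen:vertex} The form $f_0$ has simple roots. At each of them the binary forms $f_2$ and $f_4^2-4f_2f_6$ have simple roots, and $f_2$, $f_4$ are coprime.
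\item\label{gen:A1} If $f_0(t)\ne0$, then $S_t$ has at worst $\mathrm A_1$-singularities. Only finitely many $S_t$ are singular.
\item\label{gen:cusp} There are finitely many cusps. At each of them $h_s\ne0$ and $h_sh_{tz}\ne h_th_{sz}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition \ref{gen:U} is open and holds for the Fermat sextic. For fixed $t$, equation \eqref{eq:St} runs over all equations \eqref{eq:h}. This gives \ref{gen:vertex} and the smoothness of a general $S_t$.

Now fix a point $(t,s,z)$. The polynomial $h$ runs over a vector space that contains $1$, $s$, $z$, $s^2$, $sz$, $z^2$ and $tz$. So the values of $h$, $h_s$, $h_z$, $h_{ss}$, $h_{sz}$, $h_{zz}$, $h_{tz}$ at this point are independent linear functions of $f$. Hence the condition $h=h_z=h_{zz}=0$ has codimension $3$, and each of the conditions
\[
h=h_s=h_z=h_{ss}h_{zz}-h_{sz}^2=0,\qquad h=h_z=h_{zz}=h_s(h_sh_{tz}-h_th_{sz})=0
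\]
has codimension $4$. The point varies in a threefold, so \ref{gen:A1} and \ref{gen:cusp} follow.
\end{proof}

\begin{scorollary}
\label{cor:points}
Lemma~\ref{lemma:surf} applies at every point of a geometric fiber of \eqref{eq:St}, except at the cusps and the vertices.
\end{scorollary}

\begin{proof}
For $f_0\neq0$ this follows from \ref{gen:A1}. Let $f_0=0$. Away from the vertex, the members of the pencil are the affine conics $w^2=f_2z^2+f_4z+f_6$. By \ref{gen:vertex}, each of them is smooth or is a pair of crossing lines, and the surface is quasi-smooth.
\end{proof}

\begin{setup}
\label{setup}
Fix $f$ as in Lemma~\ref{lemma:gen}. Let $\Sigma\subset\PP^1$ be the finite set of those $t$ for which $S_t$ is singular or contains a cusp. It includes the roots of $f_0$. Put
\[
B:=\{t_0g_1=t_1g_0\}\subset\PP^1\times\PP^{n-2},
\]
and let $\beta\colon B\to\PP^1$ be the projection. For general $g_0,g_1$ the scheme $\{g_0=g_1=0\}\subset \PP^{n-2}$ is smooth of codimension $2$ (empty if $n=3$), the variety $B$ is smooth, and $\beta$ is smooth over $\Sigma$. We assume this from now on.

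By adjunction, $-K_B\sim\beta^*\OOO(1)$. Let $\eta$ be a $1$-canonical form on $B$ with $\dv\eta=-\beta^*(\infty)$. Put $K:=\CC(B)=\CC(\PP^{n-2})$, so that $t=g_1/g_0\in K$. Let $S$ be the surface \eqref{eq:St} over $K$. It is a smooth del Pezzo surface of degree~$1$.

The generic fiber of $\tilde V\dashrightarrow\PP^{n-2}$ is birational to the affine surface $w^2=f(1,t,x,y)$ over $K$. The quotient of this affine surface by $\iota$ is $S\setminus\{z=0\}$. Thus
\[
L:=\CC(V)=K(S).
\]
\end{setup}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:CY}]
The variety $V$ is birational to a family of rational surfaces over $\PP^{n-2}$. So it is rationally connected \cite{GHS}.

The open set $\{g_0\ne0\}\subset\tilde V$ is the fiber product over $\AAA^1_t$ of the smooth varieties $\{g_0\neq0\}\subset\PP^{n-2}$ and $\{t_0\ne0\}\subset U$. The first one is smooth over $\Sigma$, and the second one is smooth over the complement of $\Sigma$. So this open set is smooth, and the same holds for $\{g_1\neq0\}$.

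Near a point with $g_0=g_1=0$ and $\xi\ne0$, the variety $\tilde V$ is smooth over the affine cone $\{w^2=f\}\subset\AAA^5$. This is the anticanonical cone over the smooth Fano threefold $U$, so it is klt. Along the curve $\{\xi=0\}$ the hypersurface $\tilde V$ is quasi-smooth, because $f_6$ has simple roots. Hence $\tilde V$ is klt.

The singular locus of the ambient space meets $\tilde V$ only in the curve $\{\xi=0\}$. So $K_{\tilde V}\sim0$ by adjunction. The fixed locus of $\iota$ lies in $\{\xi=0\}\cup\{x=y=w=0\}$, which has codimension $\ge2$ in $\tilde V$. Therefore $2K_V\sim0$, and $V$ is klt by \cite[Proposition~5.20]{KM}.
\end{proof}

\begin{lemma}
\label{lemma:Pic}
$\Pic(S)=\ZZ\cdot K_S$.
\end{lemma}

\begin{proof}
Since $K_S^2=1$, it is enough to show that $\Pic(S)$ has rank $1$. Let $S^0$ be the surface \eqref{eq:St} over $\CC(t)$. By the Lefschetz theorem, $\Cl(U\setminus\{t_0=0\})=0$. So the affine surface $w^2=f(1,t,x,y)$ over $\CC(t)$ has trivial class group. It is a double cover of $S^0\setminus\{z=0\}$, and the curve $\{z=0\}$ is irreducible. Hence $\Pic(S^0)$ has rank $1$.

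Let $K'/\CC(t)$ be the Galois extension cut out by the action on the geometric Picard group of $S^0$. It is unramified outside $\Sigma$. The algebraic closure of $\CC(t)$ in $K$ is unramified over $\Sigma$, because $\beta$ is smooth there. Since $\PP^1$ is simply connected, $K\cap K'=\CC(t)$. So the Galois groups of $K$ and $\CC(t)$ have the same invariants in the geometric Picard group.
\end{proof}

\section{Vertical divisors}
\label{sect:vert}

A prime divisor $E$ on a normal model of $L$ is \emph{vertical} if $\ord_E$ is nontrivial on $K$. Otherwise it is \emph{horizontal}.

\begin{proposition}
\label{prop:defect}
Let $E$ be vertical, let $v:=\ord_E$, and assume that $v(t)\ge0$. Let $P\ne0$ be a reduced polynomial of positive degree over $K$, and compute the defect for equation \eqref{eq:St}. If $v(t-\sigma)>0$ for some $\sigma\in\Sigma$, then
\[
\delta_v(P)\le v(t-\sigma)-1.
\]
Otherwise $\delta_v(P)\le0$.
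\end{proposition}

\begin{proof}
If the center of $v$ on $\SSS$ is neither a cusp nor a vertex, then $\delta_v(P)\le0$ by Corollaries \ref{cor:good} and \ref{cor:points}. In the two remaining cases we may assume that $\sigma=0$. Interchanging $x$ and $y$ if necessary, we may also assume that $v(s)\ge0$. We work in the chart $x=1$.

Note that $v$ takes integer values on $L^*$. Note also that for any rational $\epsilon>0$, after a finite extension of $K$, there is an element $\lambda\in K$ with $v(\lambda)=\epsilon$. In all the models used below the coordinate $s$ has nonnegative valuation. So the center of $v$ is the base point or lies in the chart $x=1$.

\subsection*{Case of a cusp}
Here $f_0$ is a unit. After a substitution that is invertible over $\CC[t]_{(t)}$, the equation becomes
\[
w^2=z^3+a(t,s)z+b(t,s),
\]
and the cusp is the origin. By Lemma~\ref{lemma:gen}\ref{gen:cusp} we have $b_s\ne0$ and $b_sa_t\ne b_ta_s$ at the origin. Replacing $s$ by $s+ct$ for a suitable $c\in\CC$, we get
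\[
a\equiv\alpha_1t\mod (s,t^2),\qquad b\equiv\alpha_2s\mod (s,t)^2,\qquad\alpha_1\alpha_2\ne0.
\]
Apply \eqref{eq:scale} with
\[
r=6,\qquad\epsilon=\min\{v(s)/6,\ v(t)/4\}.
\]
The new equation has integral coefficients, and its special fiber is
\[
F':\quad w'^2=z'^3+\gamma z'+\alpha_2s'.
\]
Here $\gamma\ne0$ if and only if $v(t)=4\epsilon$. The surface $F'$ is smooth in this chart. If $\gamma\ne0$, then the curves $s'=\mathrm{const}$ have at worst nodes. If $\gamma=0$, then $v(s')=0$, and the curves $s'=\mathrm{const}\ne0$ are smooth. In both cases $\delta_v'(P)\le0$ by Corollary~\ref{cor:good}. By Lemma~\ref{lemma:scale},
\[
\delta_v(P)\le\epsilon\le v(t)/4.
\]
This proves the assertion if $v(t)\ge2$.

Let $v(t)=1$. Since $v(s),v(z),v(w)\ge1$, the equation gives $v(s)\ge2$. Thus $\epsilon=1/4$, $\gamma\ne0$, and
\[
v(z')\ge1/2,\qquad v(w')\ge1/4.
\]
So the center of $v$ is the origin of $F'$. The curve $s'=0$ is smooth there. Normalize $P$ so that its coefficients in the new coordinates have least valuation $0$, and let $D'$ be the $\QQ$-divisor on $F'$ that Lemma~\ref{lemma:surf} associates with its reduction. Then $\mult_0D'\le1$. Hence $(F',D'+\dv g)$ is lc at the origin for a general $\CC$-linear combination $g$ of $z'$ and $w'$. Lemma~\ref{lemma:adj} gives $\delta_v'(P)\le-v(g)\le-1/4$. Therefore $\delta_v(P)\le0$.

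\subsection*{Case of a vertex}
Here $v(f_0)=v(t)$ and $v(z)\le-1$. Put $\bar z:=f_0z$ and $\bar w:=f_0w$. Then
\begin{equation}
\label{eq:W}
\bar w^2=\bar z^3+f_2\bar z^2+f_0f_4\bar z+f_0^2f_6,\qquad v(\bar z)\le v(t)-1.
\end{equation}
This substitution preserves $\omega$ and does not increase $c_v(P)$. So it is enough to bound the defect $\bar\delta_v(P)$ for equation \eqref{eq:W}. The special fiber of \eqref{eq:W} is $\bar w^2=\bar z^2(\bar z+f_2)$, and the members of the pencil on it are smooth where $\bar z\ne0$. If $v(\bar z)\le0$, then $\bar\delta_v(P)\le0$ by Corollary~\ref{cor:good}. So we may assume that $v(\bar z)>0$. Then $v(t)\ge2$.

Suppose that $v(f_2)=0$. Then $f_2\bar z^2$ is the only term of least valuation on the right-hand side of the equation in \eqref{eq:W}. By Lemma~\ref{lemma:jac},
\[
\bar\delta_v(P)\le v(\bar w)=v(\bar z)\le v(t)-1.
\]

Suppose now that $v(f_2)>0$. After translating $s$ by a constant we have $v(s)\ge1$. By Lemma~\ref{lemma:gen}\ref{gen:vertex},
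\[
f_2\equiv\alpha s\mod(t,s^2),\qquad\alpha\ne0,\qquad v(f_4)=0.
\]
Apply \eqref{eq:scale} to \eqref{eq:W} with
\[
r=2,\qquad\epsilon=\min\{v(s)/2,\ v(t)/4\}.
\]
We obtain the equation $w'^2=h'=z'^3+a_2z'^2+a_4z'+a_6$, where
\[
a_2=f_2/\lambda^2,\qquad a_4=f_0f_4/\lambda^4,\qquad a_6=f_0^2f_6/\lambda^6.
\]
It has integral coefficients, and its special fiber is
\[
F':\quad w'^2=z'(z'^2+\alpha s'z'+\gamma).
\]
Again $\gamma\ne0$ if and only if $v(t)=4\epsilon$. If $\gamma\ne0$, then $F'$ is smooth in this chart and the curves $s'=\mathrm{const}$ have at worst nodes. So $\delta'_v(P)\le0$, and $\bar\delta_v(P)\le v(t)/4\le v(t)-1$.

Finally, let $\gamma=0$. Then $\epsilon=v(s)/2\ge1/2$ and $\rho:=v(t)-4\epsilon>0$. Moreover,
\[
v(a_2)=0,\qquad v(a_4)=\rho,\qquad v(a_6)>2\rho.
\]
We claim that $\delta_v'(P)\le\rho$. If $v(z')\le0$, then $\delta_v'(P)\le0$ by Corollary~\ref{cor:good}. Let $v(z')>0$. By Lemma~\ref{lemma:jac} we may assume that
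\[
\partial h'/\partial z'=z'(3z'+2a_2)+a_4
\]
has valuation $>\rho$. Then $v(z')=\rho$ and $v(2a_2z'+a_4)>\rho$. From
\[
w'^2=-a_2z'^2+z'^3+z'(2a_2z'+a_4)+a_6
\]
we get $v(w')=\rho$, and the claim follows from Lemma~\ref{lemma:jac}. Hence
\[
\bar\delta_v(P)\le\rho+\epsilon=v(t)-3\epsilon< v(t)-1.\qedhere
\]
\end{proof}

Let $P=\sum c_MM$ be a nonzero reduced polynomial of degree $m>0$, where $c_M\in K$ and $M$ runs over monomials. It defines an $m$-canonical form of $L$:
\[
\Theta_P:=(\eta\wedge\omega)^m/P.
\]
Define the finite set
\[
G(P):=\{\,t^jc_M\mid c_M\ne0,\ \ 0\le j\le m-2\deg_zM\,\}\subset K^*.
\]
It is nonempty. If $c_M\ne0$ and $M$ is not a power of $z$, then $G(P)$ contains both $c_M$ and $tc_M$.

\begin{scorollary}
\label{cor:poles}
If $g\in G(P)$, then $\ord_E(g\Theta_P)\ge0$ for every vertical divisor $E$.
\end{scorollary}

\begin{proof}
Let $v=\ord_E$ and $g=t^jc_M$. Assume first that $v(t)\ge0$. By \eqref{eq:delta},
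\[
\ord_E(g\Theta_P)=\bigl(v(g)-c_v(P)\bigr)+m\bigl(A_{v|_K}(\eta)-1-\delta_v(P)\bigr).
\]
The first summand is nonnegative. The form $\eta$ generates the canonical sheaf of $B$ at the center of $v|_K$. So $A_{v|_K}(\eta)$ is the log discrepancy of the integer-valued valuation $v|_K$ over the smooth variety $B$, and it is at least $1$. For $\sigma\in\Sigma\setminus\{\infty\}$ the divisor $\beta^*(\sigma)$ is smooth, so also $A_{v|_K}(\eta)\ge v(t-\sigma)$. By Proposition~\ref{prop:defect} the second summand is nonnegative.

If $v(t)<0$, use the chart $t^*=1/t$, $z^*=t^2z$. The corresponding forms are $\eta^*=\eta/t$ and $\omega^*=t^2\omega$. Hence $\Theta_P=(\eta^*\wedge\omega^*)^m/(t^mP)$. In the new coordinates $t^mP$ has the coefficient $t^{m-2\deg_zM}c_M$, whose valuation is at most $v(g)$. So the same argument applies.
\end{proof}

\section{Birational models}
\label{sect:models}

Given a birational map from $V$ to another variety, we use it to identify the function field of that variety with $L$. The next proposition proves Theorem~\ref{thm:main}\ref{main:MFS}. Its proof is a version of the Noether--Fano argument.

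\begin{proposition}
\label{prop:MFS}
Let $\pi\colon X\to T$ be a Mori fiber space with $\CC(X)=L$. Then $\CC(T)=K$, and the induced map from $S$ to the generic fiber of $\pi$ is an isomorphism.
\end{proposition}

\begin{proof}
Choose $l>0$ and a very ample divisor $H$ on $T$ such that $lK_X$ is Cartier and the linear system $\MMM:=|-lK_X+\pi^*H|$ is very ample. If $T$ is a point, then $H=0$. By Lemma~\ref{lemma:Pic}, the map defined by $\MMM$ is given on $S$ by reduced polynomials $P_0,\dots,P_N$ of some degree $m$ with no common component. The ratios $P_i/P_0$ generate $L$, so $m>0$. For a nonzero $P$ in the $\CC$-span $\Pi$ of the $P_i$, let $D_P\in\MMM$ be the corresponding divisor. Then $\dv_X(Q/P)=D_Q-D_P$. Hence the divisor
\[
\Xi:=\dv_X\Theta_P+D_P\sim(m-l)K_X+\pi^*H
\]
does not depend on $P$. Put $G:=\bigcup_i G(P_i)$. We claim that
\begin{equation}
\label{eq:eff}
\Xi+\dv_Xg\ge0\qquad\text{for all $g\in G$.}
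\end{equation}
Along vertical divisors this is Corollary~\ref{cor:poles}. Let $E\subset X$ be horizontal, so that $\ord_Eg=0$. Two general elements of $\Pi$ define curves on $S$ with no common component and with intersection number $m^2$. If the center of $E$ on $S$ is a curve, then a general $P\in\Pi$ does not vanish on it. If the center is a point, then a general $P$ has multiplicity $\le m$ there, so $(S,\frac1m\{P=0\})$ is canonical at that point. In both cases $\ord_E\Theta_P\ge0$. This proves \eqref{eq:eff}. Restricting \eqref{eq:eff} to a general fiber of $\pi$, we get $m\le l$.

Conversely, a nonzero section of $\pi^*H\sim lK_X+D_{P_0}$ is an $l$-canonical form $\Psi$ with $\dv_X\Psi+D_{P_0}\ge0$. Write
\[
\Psi=\Phi\cdot(\eta\wedge\omega)^l/P_0,
\]
where $\Phi$ is a rational section of $\OOO_S(m-l)$. Let $\Gamma$ be a prime divisor on $S$. For general $Q\in\Pi$ we have $\ord_\Gamma Q=0$, and $D_Q$ does not contain the center of $\Gamma$ on $X$. The form $\Psi P_0/Q$ is regular on $X\setminus D_Q$, and $X$ is terminal. So
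\begin{equation}
\label{eq:Phi}
\ord_\Gamma\Phi=\ord_\Gamma(\Psi P_0/Q)\ge0,
\end{equation}
and the inequality is strict if $\Gamma$ is exceptional over $X$. Thus $\Phi$ is regular on $S$. Therefore $m=l$ and $\Phi\in K^*$. The ratios of the forms $\Psi$ generate $\CC(T)$, so $\CC(T)\subset K$.

Let $K_0\subset K$ be the field generated over $\CC$ by the ratios of the elements of $G$. Since $\Xi\sim\pi^*H$, it follows from \eqref{eq:eff} that $K_0\subset\CC(T)$. Some $P_i$ contains a monomial that is not a power of $z$, because otherwise all the ratios $P_i/P_0$ would lie in $K$. Hence $t\in K_0$. So $S$ is defined over $K_0$, and so are the functions $P_i/P_0$. These functions generate $L$, so $L$ has transcendence degree $\le2$ over $K_0$. Thus $K$ is algebraic over $\CC(T)$. Since $\CC(T)$ is algebraically closed in $L$, we get $\CC(T)=K$.

The generic fiber $S'$ of $\pi$ is now a smooth del Pezzo surface over $K$. Equality holds in \eqref{eq:Phi} for every $\Gamma$, so $S\dashrightarrow S'$ contracts no curves. Hence its inverse is a birational morphism. It is an isomorphism because $K_{S'}^2\ge1=K_S^2$.
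\end{proof}

\begin{proposition}
\label{prop:forms}
Let $W$ be a normal projective variety with $\CC(W)=L$. Let $\Psi$ be an $m$-canonical form, $m>0$, with $\dv_W\Psi\le0$. Then $m$ is even and $\Psi\in\CC^*\cdot\Theta_z^{m/2}$.
\end{proposition}

\begin{proof}
We first reduce to a Mori fiber space, as in \cite{Kollar}. By \cite{BCHM} there is a projective birational morphism $W'\to W$ such that $W'$ is $\QQ$-factorial and terminal and $K_{W'}$ is nef over $W$. By the negativity lemma \cite[Lemma~3.39]{KM} we have $\dv_{W'}\Psi\le0$. Since $W'$ is uniruled, there is a birational contraction from $W'$ to a Mori fiber space $X\to T$ \cite[Corollary~1.3.3]{BCHM}. Then $\dv_X\Psi\le0$.

By Proposition~\ref{prop:MFS}, the generic fiber of $X\to T$ is $S$. So $\Psi$ has no zeros on $S$, that is, $\Psi=\Theta_P$ for a reduced polynomial $P=\sum c_MM$ of degree $m$. Let $g\in G(P)$. For a vertical divisor $E\subset X$, Corollary~\ref{cor:poles} gives $\ord_Eg\ge-\ord_E\Psi\ge0$. For a horizontal one we have $\ord_Eg=0$. Hence $g$ is constant.

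The functions $c_M$ and $tc_M$ cannot both be nonzero constants. So the only monomial in $P$ is a power of $z$, and its coefficient is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:anti} and Corollary~\ref{cor:main}]
Nonzero sections of $-mK_W$ are the inverses of $m$-canonical forms $\Psi$ with $\dv_W\Psi\le0$. So Proposition~\ref{prop:forms} gives the bound for $h^0(W,-mK_W)$. On a variety of Fano type the anticanonical divisor is big, so $W$ is not of Fano type.

Let $(W,\Delta)$ be as in Corollary~\ref{cor:main}. For sufficiently divisible $m$ there are $m$-canonical forms $\Psi$ and $\Psi'$ with $\dv_W\Psi=-m\Delta$ and $\dv_V\Psi'=0$. They are proportional by Proposition~\ref{prop:forms}. So the pullbacks of $K_W+\Delta$ and $K_V$ to a common resolution coincide.
\end{proof}

\end{document}
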